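\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\s}{\mathrm{s}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\dt}{\Delta t}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kdr}{K_{\mathrm{dr}}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A sharp convergence criterion and parameter-robust splitting schemes for a soft material poromechanics model}
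\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study iterative solvers that decouple the solid from the fluid in the linearized poromechanics model of Chapelle and Moireau. The diagonally $L^2$--stabilized split of Both, Barnafi, Radu, Zunino and Quarteroni is known to converge for compressible solids under a sufficient condition on the stabilization, and its robustness for small permeabilities and large densities was left open. We prove a necessary and sufficient condition for its linear convergence, valid also for incompressible solids. We show that in the previously covered range of parameters the iteration cost grows at least like the inverse permeability. An explicit $L^2$--stabilization outside this range converges at a rate independent of the permeability, even in heterogeneous media, provided the fluid viscosity is below a threshold which is sharp. For incompressible solids, constant $L^2$--stabilization cannot in addition be robust in the densities. Finally, we construct a split which, for homogeneous media and locking-free, uniformly inf-sup stable discretizations, converges at a rate bounded independently of all material parameters, the time step and the mesh size.
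\end{abstract}

\section{Introduction}\label{sec:intro}

Perfused soft tissues are porous media in which inertia and the viscous stress of the pore fluid may both matter. Chapelle and Moireau~\cite{CM} derived a thermodynamically consistent model for such materials. It has one momentum balance for each phase, and these are coupled by a drag force and by the pore pressure. Its linearization has been analyzed and discretized in~\cite{BMC,BZDQ,BGM1}, and a non-iterative projection scheme for the incompressible case is given in~\cite{BGM2}.

Iterative splitting allows an implicit time step of such a model to be computed with separate solvers for flow and elasticity. For the quasi-static Biot equations the theory is mature. The fixed-stress split is a contraction~\cite{MW,Both17}, inf-sup stability extends this to the incompressible and impermeable limit~\cite{Storvik}, and parameter-independent rates are available for multiple-network models~\cite{HKLW}. Recent work treats fully mixed discretizations~\cite{BBD} and the Biot--Allard equations~\cite{JSKR}. In these analyses the flow and the mechanics interact through the pressure. In the soft material model they also interact through the drag, which grows without bound as the permeability decreases.

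Splitting schemes for this model were introduced by Both, Barnafi, Radu, Zunino and Quarteroni~\cite{Source}. They propose an alternating minimization split, which requires a compressible solid, and a diagonally $L^2$--stabilized split. For the latter they give a range of stabilization parameters in which subsequences of the increments converge r-linearly, again for a compressible solid~\cite[Thm.~5.5]{Source}. Their experiments show that neither scheme copes with small permeabilities or large densities, and they leave the design of one that does as an open problem. We are not aware of a later result that settles it.

In this work we determine exactly when the diagonally stabilized split converges, and we then make it robust. Theorem~\ref{thm:iff} shows that linear convergence is equivalent to the coercivity of one explicit quadratic form. It contains the convergence result just mentioned and needs no compressibility. Theorem~\ref{thm:het} gives stabilizations whose rates are independent of the permeability and of the common scale of the densities, in heterogeneous media. Theorem~\ref{thm:all} gives a split for homogeneous media with a rate independent of every parameter. Theorems~\ref{thm:lower} and~\ref{thm:limits} show that the parameter range of~\cite{Source} must be left to obtain such results, and they identify the limits of $L^2$--stabilization.

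The starting point is that elimination of the fluid velocity turns the split into an inexact Uzawa iteration. Such iterations have a well developed theory~\cite{BPV,Zulehner,Notay14,Notay19}, and our separate treatment of real and non-real eigenvalues is in the spirit of~\cite{Notay14}. We prove the version we need, in which the two preconditioners need not dominate the operators they approximate. We also use the Cahouet--Chabard operator~\cite{CC} with its uniform inf-sup condition~\cite{MSW}, and additive subspace correction~\cite{Xu}. Moving the fluid inertia into the solid problem is related to the added-mass effect in fluid--structure interaction~\cite{CGN}. That a Stokes-stable pair controls the pressure regardless of porosity and permeability was shown in~\cite{BGM1}.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:split} the split. Section~\ref{sec:stab} introduces three new stabilizations. Convergence is analyzed in Section~\ref{sec:analysis}, lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} discusses what remains open.

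\section{The linearized poromechanics model}\label{sec:model}

\subsection{Governing equations}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. The solid displacement $u$, the fluid velocity $v$ and the pressure $p$ satisfy
\begin{align*}
 \rho_\s(1-\phi)\partial_{tt}u-\dv\mathbb{C}\eps(u)+(1-\phi)\nabla p-\phi^2k_\f^{-1}(v-\partial_tu)&=\rho_\s(1-\phi)f,\\
 \rho_\f\phi\,\partial_tv-\dv(2\mu_\f\phi\,\eps(v))+\phi\nabla p+\phi^2k_\f^{-1}(v-\partial_tu)&=\rho_\f\phi f,\\
 N^{-1}\partial_tp+\dv\big(\phi v+(1-\phi)\partial_tu\big)&=0.
\end{align*}
Both phases have Dirichlet conditions on a part $\Gamma^D$ of the boundary with positive measure, and traction conditions on the rest $\Gamma^N$. The porosity $\phi$ takes values in a compact subset of $(0,1)$. It is regular enough for the operators $B_\s,B_\f$ below to be bounded; Lipschitz continuity suffices. The densities $\rho_\s,\rho_\f$, the viscosity $\mu_\f$, the symmetric permeability tensor $k_\f$ and the shear modulus $\mu_\s$ are bounded and uniformly positive. The compressibility $N^{-1}=(1-\phi)^2/\kappa_\s\ge0$ is bounded, and $\kappa_\s=\infty$ is allowed. We take $\mathbb{C}\xi=2\mu_\s\xi+\lambda_\s(\operatorname{tr}\xi)I$ with bounded $\lambda_\s\geq0$; isotropy plays no role in Theorems~\ref{thm:iff}, \ref{thm:rate} and~\ref{thm:lower}. With $\Kdr:=\lambda_\s+2\mu_\s/d$, symmetric matrices $\xi$ satisfy
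\begin{equation}\label{eq:Kdr}
 \Kdr(\operatorname{tr}\xi)^2\le\mathbb{C}\xi:\xi\le d\Kdr|\xi|^2 .
\end{equation}

\subsection{The problem at one time step}

As in~\cite{Source} we use the implicit Euler method, but we take $w:=(u^n-u^{n-1})/\dt$ as the solid unknown. Let $V,W$ be closed subspaces of $H^1_D:=\{z\in H^1(\Omega)^d: z|_{\Gamma^D}=0\}$, and let $Q$ be a closed subspace of $L^2(\Omega)$. This covers the continuous problem and conforming finite elements. We write $\ip{\cdot}{\cdot}$ for $L^2$ products and dualities, $\|\cdot\|$ for the $L^2$ norm, and $\Pi$ for the $L^2$ projection onto $Q$. For a symmetric operator $X$ we set $X[x]:=\ip{Xx}{x}$, and inequalities between operators refer to these forms. Define
\begin{align*}
 A_\s[w]&:=\ip{m_\s w}{w}+\dt\,\ip{\mathbb{C}\eps(w)}{\eps(w)},& m_\s&:=\rho_\s(1-\phi)/\dt,& B_\s w&:=\dv((1-\phi)w),\\
 A_\f[v]&:=\ip{m_\f v}{v}+\ip{2\mu_\f\phi\,\eps(v)}{\eps(v)},& m_\f&:=\rho_\f\phi/\dt,& B_\f v&:=\dv(\phi v),
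\end{align*}
and let $K$ and $C$ be multiplication by $\phi^2k_\f^{-1}$ and $(N\dt)^{-1}$. One time step reads: \textit{find $(w,v,p)\in V\times W\times Q$ such that, in $V'\times W'\times Q'$,}
\begin{equation}\label{eq:coupled}
\begin{aligned}
 A_\s w+K(w-v)-B_\s^*p&=g_\s,\\
 A_\f v+K(v-w)-B_\f^*p&=g_\f,\\
 Cp+B_\s w+B_\f v&=g_\p,
\end{aligned}
\end{equation}
where the right-hand sides collect the data and the previous time steps. The velocity energy
\[
 \cE(w,v):=A_\s[w]+A_\f[v]+K[v-w]
\]
is coercive by Korn's inequality. The pressure Schur complement $S$ of~\eqref{eq:coupled} is given by
\begin{equation}\label{eq:S}
 S[p]:=C[p]+\sup_{(w,v)\in V\times W}\big\{2\ip{B_\s w+B_\f v}{p}-\cE(w,v)\big\}.
\end{equation}
The following is assumed throughout. It is equivalent to the well-posedness of~\eqref{eq:coupled}.

\begin{assumption}\label{ass:wp}
$S$ is coercive on $Q$.
\end{assumption}

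It holds if $N^{-1}$ is uniformly positive. Since $B_\s+B_\f=\dv$ on $V\cap W$, it also holds if $(V\cap W,Q)$ is a stable Stokes pair. Errors are measured in the natural norm of~\eqref{eq:coupled},
\[
 \|(w,v,p)\|_*^2:=\cE(w,v)+S[p].
\]

\subsection{A uniform inf-sup condition}

Robustness in the densities requires the following property. It is a primal form of the uniform inf-sup condition for the time-dependent Stokes problem~\cite{MSW}, and we use it only where stated.

\begin{assumption}\label{ass:U}
There is $c_U\ge1$ such that for all $t>0$ and $z\in V$ there exists $y\in V$ with
\[
 \Pi\dv y=\Pi\dv z,\qquad \|y\|^2+t^2\|\eps(y)\|^2\le c_U\big(\|z\|^2+t^2\|\Pi\dv z\|^2\big).
\]
\end{assumption}

For $\Gamma^D=\partial\Omega$, results of this kind are in~\cite{MSW}. We include a proof that allows mixed boundary conditions.

\begin{lemma}[Validity of Assumption~\ref{ass:U}]\label{lem:U}
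Let $\Omega$ be a Lipschitz polytope. Let $\mathcal{T}_0,\mathcal{T}_1,\dots$ be nested, shape-regular, quasi-uniform simplicial meshes of sizes $h_j\simeq2^{-j}$, with $\Gamma^D$ a union of faces of $\mathcal{T}_0$. Assumption~\ref{ass:U} holds in both of the following cases.
\begin{enumerate}
\item[(a)] $V=H^1_D$ and $Q=L^2(\Omega)$.
\item[(b)] $V,Q$ are finite element spaces of fixed degree on $\mathcal{T}_J$, $h=h_J$, the space $Q$ contains the continuous piecewise linear functions, and there is $I_h:H^1_D\to V$ with $\Pi\dv I_hy=\Pi\dv y$ and $\|y-I_hy\|+h\|\nabla I_hy\|\le c_Fh\|\nabla y\|$.
\end{enumerate}
In case (b), $c_U$ depends on $c_F$ but not on $J$.
\end{lemma}

If $\Gamma^D=\partial\Omega$, one may afterwards restrict $Q$ to functions of zero mean, since this does not change $\Pi\dv z$. For these boundary conditions, $I_h$ exists with $c_F$ independent of $h$ for the MINI element~\cite{MSW}. The same holds for the lowest-order Taylor--Hood element if each simplex has an interior vertex~\cite{DST}.

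\begin{proof}
Let $q:=\Pi\dv z$. In case (b) with $t\le h$, take $y=z$ and use an inverse inequality. In all other cases we first find $y\in H^1_D$ with $\dv y=q$ and
\begin{equation}\label{eq:ycont}
 \|y\|+t\|\nabla y\|\le c\,(\|z\|+t\|q\|).
\end{equation}
For $t\ge h_0$ a bounded right inverse of the divergence does this; note that $q$ has zero mean if $\Gamma^N$ is empty. For $t<h_0$ choose $j$ with $h_j\simeq t$, and $j\le J$ in case (b). Let $\psi_i\in Q$ be the hat functions of $\mathcal{T}_j$, with supports $\omega_i$. The functions $q_i:=\psi_iq+\nabla\psi_i\cdot z$ sum to $q$. If the vertex $i$ lies on no face of $\Gamma^N$, then $\psi_iz$ vanishes on $\partial\omega_i$, so $\int q_i=\int\dv(\psi_iz)=0$. Otherwise we select one such face.

There is $y_i\in H^1(\omega_i)^d$, vanishing on $\partial\omega_i$ except on the selected face, with $\dv y_i=q_i$ and $\|y_i\|+t\|\nabla y_i\|\le ct\|q_i\|$. Indeed, the simplices of $\omega_i$ are connected through faces, so a combination of face bubbles matches the mean of $q_i$ on each simplex. The remainder is the divergence of an $H^1_0$ field on each simplex~\cite[Sec.~III.3]{Galdi}, and scaling gives the bound. Extend $y_i$ by zero and set $y:=\sum_iy_i$. Then~\eqref{eq:ycont} follows from $t\|q_i\|\le t\|q\|_{L^2(\omega_i)}+c\|z\|_{L^2(\omega_i)}$ and finite overlap. In case (b), replace $y$ by $I_hy$ and use $h\le t$.
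\end{proof}

\section{The diagonally stabilized two-way split}\label{sec:split}

Let $L_\s,L_\f,L_\p$ be bounded symmetric operators on $V,W,Q$. Iteration $k\ge1$ begins with a flow step: \textit{find $(v^k,p^k)\in W\times Q$ such that}
\begin{equation}\label{eq:flow}
\begin{aligned}
 (A_\f+K)v^k+L_\f(v^k-v^{k-1})-B_\f^*p^k&=Kw^{k-1}+g_\f,\\
 Cp^k+L_\p(p^k-p^{k-1})+B_\f v^k&=-B_\s w^{k-1}+g_\p.
\end{aligned}
\end{equation}
It ends with a solid step: \textit{find $w^k\in V$ such that}
\begin{equation}\label{eq:solid}
 (A_\s+K)w^k+L_\s(w^k-w^{k-1})=Kv^k+B_\s^*p^k+g_\s.
\end{equation}
The $L^2$--stabilized split of~\cite{Source} is the case of multiplication operators $L_\s=\dt\,\beta_\s$, $L_\f=\beta_\f$, $L_\p=\beta_\p$. We call a stabilization \emph{admissible} if $L_\f\ge0$, $L_\p\ge0$, and the operators
\[
 \hA:=A_\s+K+L_\s,\qquad \hS:=C+L_\p+B_\f(A_\f+K+L_\f)^{-1}B_\f^*
\]
are coercive. Both steps are then well posed. No sign is imposed on $L_\s$.

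The range of parameters in~\cite[Thm.~5.5]{Source} is
\begin{equation}\label{eq:oldrange}
 L_\s\ge-\tfrac12K,\qquad L_\f\ge0,\qquad L_\p\ge\frac{c_\s^2}{\vartheta\dt}\quad\text{for some }\vartheta\in(0,2),
\end{equation}
where $c_\s>0$ is an explicit constant with $\|B_\s w\|^2\le c_\s^2\ip{\mathbb{C}\eps(w)}{\eps(w)}$.

By linearity we may set the data to zero in the analysis, so that $w^k,v^k,p^k$ are the errors. We measure them at the end of each flow step:
\[
 e^0:=(w^0,v^0,p^0),\qquad e^k:=(w^{k-1},v^k,p^k)\quad(k\ge1).
\]
The split \emph{converges linearly} if there are $M$ and $r<1$ such that
\begin{equation}\label{eq:lin}
 \|e^k\|_*\le Mr^k\|e^0\|_*\qquad\text{for all }k\ge 1\text{ and all }e^0 .
\end{equation}

\section{Stabilizations inspired by the mixture}\label{sec:stab}

For small permeability the two phases move together, and the solid step should see the mixture rather than the drag. All three stabilizations below follow this idea, and all have $L_\f=0$.

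\subsection{An \texorpdfstring{$L^2$}{L2}--stabilization}

Let $\varrho:=\rho_\s(1-\phi)+\rho_\f\phi$ be the mixture density. Introduce the dimensionless numbers
\[
 \delta_0:=\esssup\frac{\rho_\f\phi}{\varrho}<1,\qquad \nu_0:=\esssup\frac{\mu_\f\phi}{\mu_\s\dt}.
\]
For $\nu_0<1$ we propose
\begin{equation}\label{eq:S1}\tag{S1}
 L_\s=m_\f-K,\qquad L_\p=\frac{1}{(1-\nu_0)\Kdr\dt}.
\end{equation}
The solid step is then an elastodynamics problem with density $\varrho$. The cost per iteration is the same as in~\cite{Source}. The nearby choice $L_\s=-K$, with $L_\p=(1-\phi)^2/(\Kdr\dt)$, was tested there numerically but is not covered by the theory of that paper. For the data of its perfusion test, $\delta_0=0.05$ and $\nu_0\approx1.4\cdot10^{-6}$.

\subsection{Pressure stabilization with inertia}

For constants $m,e>0$ define $P_{m,e}$ on $Q$ by
\begin{equation}\label{eq:P}
 P_{m,e}[p]:=\sup_{z\in V\setminus\{0\}}\frac{\ip{\dv z}{p}^2}{m\|z\|^2+e\|\Pi\dv z\|^2}.
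\end{equation}
This is the Cahouet--Chabard approximation of a Stokes Schur complement~\cite{CC}. For finite elements, let $-\Delta_h:=(\Pi\dv)(\Pi\dv)^*$, with the adjoint taken in $L^2$. Then
\[
 P_{m,e}\,p=e^{-1}(p-\zeta),\qquad\text{where}\quad \zeta-(e/m)\Delta_h\zeta=p,
\]
so the operator adds one scalar unknown to the flow step. Write $\varrho_{\min},\varrho_{\max}$ and $K_{\min},K_{\max}$ for the essential bounds of $\varrho$ and $\Kdr$. The second stabilization is
\begin{equation}\label{eq:S2}\tag{S2}
 L_\s=m_\f-K,\qquad L_\p=\frac{P_{m,e}}{1-\nu_0},\qquad m=\frac{\varrho_{\min}}{\dt},\quad e=K_{\min}\dt .
\end{equation}

\subsection{A split with two solid solves}

Let $V=W$, let all coefficients be constant, and let $k_\f=\kappa_\f I$, so that $K$ is a number. The operators
\[
 \hA_1:=A_\s+K,\qquad \hA_2:=A_\s+A_\f
\]
describe the solid when the fluid is at rest and when it moves with the solid. Given $(v^k,p^k)$, we solve two independent elasticity problems and average the corrections:
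\[
 \hA_id_i=g_\s+Kv^k+B_\s^*p^k-(A_\s+K)w^{k-1}\quad(i=1,2),\qquad w^k=w^{k-1}+\tfrac12(d_1+d_2).
\]
This is~\eqref{eq:solid} with $L_\s=\hA-A_\s-K$, where $\hA$ is defined below. The third stabilization is
\begin{equation}\label{eq:S3}\tag{S3}
 \hA^{-1}=\tfrac12\big(\hA_1^{-1}+\hA_2^{-1}\big),\qquad L_\p=\tfrac12\big((1-\phi)^2P_{m_1,e_1}+P_{m_2,e_2}\big),
\end{equation}
with $m_1=m_\s+K$, $e_1=\Kdr\dt$, $m_2=m_\s+m_\f$ and $e_2=e_1+2\mu_\f\phi/d$. It contains no tuning parameter.

\section{\textit{A priori} convergence analysis}\label{sec:analysis}

We first reduce the split to a two-field iteration. From this we derive the convergence criterion and an abstract bound on the rate, which we then apply to (S1)--(S3). In spectral arguments all spaces are complexified.

\subsection{Reduction to an inexact Uzawa iteration}\label{sec:reduction}

Let $L_\f=0$ and set
\[
 F:=(A_\f+K)^{-1},\qquad A:=A_\s+K-KFK,\qquad B:=B_\s+B_\f FK,\qquad D:=C+B_\f FB_\f^*.
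\]
Here $F:W'\to W$, and $\hS=D+L_\p$. Completing the square in $v$ gives
\begin{equation}\label{eq:square}
 \cE(w,v)=A[w]+(A_\f+K)[v-FKw],\qquad S=D+BA^{-1}B^* .
\end{equation}
In particular $A[w]=\min_v\cE(w,v)\geq A_\s[w]$. The first equation of~\eqref{eq:flow} yields
\begin{equation}\label{eq:v}
 v^k=F(Kw^{k-1}+B_\f^*p^k).
\end{equation}
Insert this in the other two equations and put $R:=\hA-A$. The result is
\begin{equation}\label{eq:uzawa}
 \hS p^k=L_\p p^{k-1}-Bw^{k-1},\qquad \hA w^k=Rw^{k-1}+B^*p^k .
\end{equation}
Thus $x^k:=(w^k,p^k)$ satisfies $x^k=Gx^{k-1}$, where
\[
 G:=I-\cM^{-1}\cA,\qquad \cM:=\begin{pmatrix}\hA&-B^*\\0&\hS\end{pmatrix},\qquad \cA:=\begin{pmatrix}A&-B^*\\B&D\end{pmatrix}.
\]
For $x=(w,p)$ and $\lambda\in\mathbb{C}$ we have
\begin{equation}\label{eq:pencil}
 \cM(\lambda-G)x=\big((\lambda\hA-R)w-\lambda B^*p,\ (\lambda\hS-L_\p)p+Bw\big).
\end{equation}

Since $G$ is not normal, a bound on its spectrum alone would not control $M$ in~\eqref{eq:lin}. We therefore argue with sequences of problems. Let $\mathcal{G}$ be a uniformly bounded family of operators, each on its own Hilbert space. Call $\lambda$ a \emph{limit eigenvalue} of $\mathcal{G}$ if $\|(\lambda-G_n)x_n\|\to0$ for some $G_n\in\mathcal{G}$ and unit vectors $x_n$.

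\begin{lemma}[Uniform decay of powers]\label{lem:powers}
Let $r>0$. If $\mathcal{G}$ has no limit eigenvalue with $|\lambda|\ge r$, then there are $M$ and $r'<r$ such that $\|G^k\|\le M(r')^k$ for all $G\in\mathcal{G}$ and $k\ge0$.
\end{lemma}

\begin{proof}
The function $c(\lambda):=\inf\{\|(\lambda-G)x\|:G\in\mathcal{G},\ \|x\|=1\}$ is Lipschitz continuous, tends to infinity with $|\lambda|$, and is positive for $|\lambda|\ge r$. Hence $c\ge c_0>0$ on $\{|\lambda|\ge r'\}$ for some $r'\in(0,r)$. Boundary points of the spectrum are approximate eigenvalues. So every $G\in\mathcal{G}$ has its spectrum in $\{|\lambda|<r'\}$, and its resolvent is bounded by $1/c_0$ on $|\lambda|=r'$. Cauchy's formula gives $\|G^k\|\le (r')^{k+1}/c_0$.
\end{proof}

\subsection{A necessary and sufficient condition for convergence}

For an admissible stabilization, define on $V\times Q$ the quadratic form
\begin{equation}\label{eq:Psi}
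\begin{aligned}
 \Psi[(w,p)]:={}&(A_\s+K+2L_\s)[w]-2\ip{B_\s w}{p}+(C+2L_\p)[p]\\
 &+(A_\f+K+2L_\f)^{-1}[Kw-B_\f^*p].
\end{aligned}
\end{equation}

\begin{theorem}[Characterization of linear convergence]\label{thm:iff}
Let the stabilization be admissible. The split~\eqref{eq:flow}--\eqref{eq:solid} converges linearly if and only if $\Psi$ is coercive. In that case $M$ and $r$ in~\eqref{eq:lin} depend only on bounds for the norms of the operators in~\eqref{eq:flow}--\eqref{eq:solid} and for the coercivity constants of $\cE$, $S$, $\hA$, $\hS$ and $\Psi$. Moreover, if $e^k\to0$ for every $e^0$, then $\Psi\ge0$.
\end{theorem}

\begin{proof}
The first three steps treat $L_\f=0$. By~\eqref{eq:v}, convergence of $e^k$ and of $x^k$ are then equivalent.

\paragraph{An energy identity}
Expanding the last term of~\eqref{eq:Psi} shows that $\Psi$ is the form of the symmetric operator
\[
 2\cM-\cA=\begin{pmatrix}2\hA-A&-B^*\\-B&2\hS-D\end{pmatrix}.
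\]
The iteration thus reads $\Psi(x^k-x^{k-1})+\cA(x^k+x^{k-1})=0$. Testing with $x^k+x^{k-1}$ gives
\begin{equation}\label{eq:energy}
 \Psi[x^{k-1}]-\Psi[x^k]=A[w^k+w^{k-1}]+D[p^k+p^{k-1}]\ge0 .
\end{equation}

\paragraph{Necessity}
If $x^k\to0$ for all $x^0$, then~\eqref{eq:energy} implies $\Psi[x^0]\ge0$. If the convergence is linear, then $I+G=\cM^{-1}\Psi$ is invertible. A nonnegative invertible operator is coercive.

\paragraph{Sufficiency}
Consider the family of all problems with given bounds on the norms and coercivity constants. Suppose that $|\lambda|\geq1$ is a limit eigenvalue, with unit vectors $x_n=(w_n,p_n)$. We omit the index $n$ on the operators. Multiplication by $2\cM$ gives
\[
 (\lambda-1)\Psi x_n+(\lambda+1)\cA x_n\to0 .
\]
For $\lambda=-1$ this contradicts the coercivity of $\Psi$. Otherwise, divide by $\lambda+1$, test with $x_n$ and take real parts. Since $\operatorname{Re}\frac{\lambda-1}{\lambda+1}\ge0$, we obtain $A[w_n]+D[p_n]\to0$. The first component of~\eqref{eq:pencil} now shows $B^*p_n\to0$, so $S[p_n]\to0$ by~\eqref{eq:square}. Hence $x_n\to0$, a contradiction. Lemma~\ref{lem:powers} with $r=1$ gives the assertion.

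\paragraph{Fluid stabilization}
For general $L_\f\ge0$, write $L_\f=J^*J$ with a bounded operator $J:W\to W$. We regard $y^k:=Jv^k$ as an additional solid unknown. The fluid momentum equation becomes
\[
 (A_\f+K+L_\f)v^k-B_\f^*p^k=Kw^{k-1}+J^*y^{k-1},
\]
and the solid step is supplemented by $y^k-Jv^k=0$. This is a split without fluid stabilization, for the solid space $V\times W$ and the coercive velocity energy $\cE(w,v)+\|Jv-y\|_W^2$. The reduction of Section~\ref{sec:reduction} applies with $F=(A_\f+K+L_\f)^{-1}$, with $Kw+J^*y$ in place of $Kw$, and with $\operatorname{diag}(\hA,I)$ in place of $\hA$. The operators $S$ and $\hS$ are unchanged.

Every orbit of the enlarged iteration satisfies $y^k=Jv^k$ for $k\ge1$, so the two iterations have the same convergence properties. The first three steps apply to the enlarged form
\[
 (A_\s+K+2L_\s)[w]-2\ip{B_\s w}{p}+(C+2L_\p)[p]+\|y\|_W^2+F[Kw-B_\f^*p+J^*y].
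\]
This form is coercive in $y$. Since $\min_y\{\|y\|_W^2+F[g+J^*y]\}=(F^{-1}+L_\f)^{-1}[g]$, its minimum over $y$ is $\Psi$. It is therefore coercive, or nonnegative, exactly when $\Psi$ is.
\end{proof}

\begin{remark}[The range~\eqref{eq:oldrange} and incompressible solids]
Under~\eqref{eq:oldrange} we have $\hA\ge A_\s$ and $\hS\ge L_\p$, so the stabilization is admissible. Dropping the last term of~\eqref{eq:Psi} and using Young's inequality gives
\[
 \Psi[(w,p)]\ge\big(1-\sqrt{\vartheta/2}\big)\big(A_\s[w]+2L_\p[p]\big).
\]
Hence the whole sequence of errors converges linearly whenever the coupled problem is well posed, also for $\kappa_\s=\infty$. The rate is independent of the mesh if Assumption~\ref{ass:wp} holds uniformly. The term dropped here is the one that allows $L_\s$ to go below $-K/2$.
\end{remark}

\subsection{An abstract bound on the convergence rate}

The next result is formulated with a map $\Lambda$ that predicts the fluid velocity from the solid velocity. This map is used only in the analysis.

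\begin{theorem}[Convergence rate]\label{thm:rate}
Let $L_\f=0$, $L_\p\ge0$, and let $\hA$ be coercive. Suppose there are a bounded linear map $\Lambda:V\to W$ and numbers $\delta,\nu\in[0,1)$, $\Theta\ge0$ such that, for all $w\in V$ and $p\in Q$,
\begin{enumerate}
\item[\rm(H1)] $A[w]\ge(1-\delta)\hA[w]$,
\item[\rm(H2)] $\cE(w,\Lambda w)\le(1+\nu)\hA[w]$,
\item[\rm(H3)] $\ip{B_\s w+B_\f\Lambda w}{p}^2\le(1-\nu)\hA[w]\,L_\p[p]$,
\item[\rm(H4)] $L_\p[p]\le\Theta S[p]$.
\end{enumerate}
Then the stabilization is admissible, and~\eqref{eq:lin} holds for every $r\in(r_0,1)$, where
\begin{equation}\label{eq:r0}
 r_0:=\max\Big\{\sqrt\delta,\ \sqrt\nu,\ 1-\frac1{(1+\sqrt\nu)(1+\Theta)}\Big\}.
\end{equation}
The constant $M$ depends only on $\delta,\nu,\Theta$ and $r$.
\end{theorem}

\begin{proof}
We bound $B$ and then exclude limit eigenvalues of each type.

\paragraph{The coupling operator}
Let $z:=FKw-\Lambda w$. By~\eqref{eq:square} and (H2), $(A_\f+K)[z]\le(R+\nu\hA)[w]$. Together with (H1), this shows $-\nu\hA\le R\le\delta\hA$. Now $Bw=B_\f z+(B_\s w+B_\f\Lambda w)$ and $|\ip{B_\f z}{p}|^2\le(A_\f+K)[z]\,D[p]$. So (H3) gives
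\begin{equation}\label{eq:B}
 |\ip{Bw}{p}|\le\sqrt{(R+\nu\hA)[w]\,D[p]}+\sqrt{(1-\nu)\hA[w]\,L_\p[p]}\le\sqrt{2\hA[w]\,\hS[p]}.
\end{equation}
From~\eqref{eq:square}, \eqref{eq:B}, (H1) and (H4) we get
\begin{equation}\label{eq:equiv}
 \frac{1}{1+\Theta}\hS\le S\le\Big(1+\frac2{1-\delta}\Big)\hS .
\end{equation}
In particular $\hS$ is coercive. Equip $V\times Q$ with the squared norm $\hA[w]+\hS[p]$. By~\eqref{eq:uzawa} and~\eqref{eq:B}, both $G$ and $\cM$ are bounded by absolute constants. Let $\mathcal{G}$ be the family of all $G$ that satisfy the hypotheses with the given $\delta,\nu,\Theta$.

Suppose $\lambda$ is a limit eigenvalue of $\mathcal{G}$ with $|\lambda|>r_0$, with unit vectors $(w_n,p_n)$. Along a subsequence,
\[
 \hA[w_n]\to a,\quad R[w_n]\to\eta,\quad\hS[p_n]\to s,\quad L_\p[p_n]\to\ell,\quad\ip{Bw_n}{p_n}\to b,
\]
where $a+s=1$, $0\le\ell\le s$ and $-\nu a\le\eta\le\delta a$. Testing the two components of~\eqref{eq:pencil} with $w_n$ and $p_n$ yields
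\begin{equation}\label{eq:scalar}
 a-\eta/\bar\lambda=b=\ell-\lambda s .
\end{equation}

\paragraph{Non-real $\lambda$}
By~\eqref{eq:scalar}, $a-\ell=\lambda(\eta/|\lambda|^2-s)$. Both sides must vanish. Then $a=\ell\le s$, so $s>0$, and $|\lambda|^2s=\eta\le\delta a\le\delta s$. This contradicts $|\lambda|>\sqrt\delta$.

\paragraph{Negative $\lambda$}
Let $\lambda=-t$ with $t>\sqrt\nu$. Equation~\eqref{eq:scalar}, the first bound in~\eqref{eq:B} and Young's inequality give
\[
 a+\frac\eta t+\ell+ts=2b\le\frac{\eta+\nu a}t+t(s-\ell)+2\sqrt{(1-\nu)a\ell}.
\]
That is, $(1-\nu/t)a+(1+t)\ell\le2\sqrt{(1-\nu)a\ell}$. Since $(1-\nu/t)(1+t)=1-\nu+t-\nu/t>1-\nu$, this forces $a=\ell=0$. Then $\eta=0$, and~\eqref{eq:scalar} gives $s=0$, a contradiction.

\paragraph{Positive $\lambda$}
Since $\lambda>\delta$, the operator $A_\lambda:=\hA-R/\lambda\ge(1-\delta/\lambda)\hA$ is uniformly coercive. By~\eqref{eq:pencil}, $w_n-A_\lambda^{-1}B^*p_n\to0$. Hence $s>0$ and
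\begin{equation}\label{eq:pos}
 (D+BA_\lambda^{-1}B^*)[p_n]\to(1-\lambda)s .
\end{equation}
As $A_\lambda\le2\hA\le2A/(1-\delta)$, the left-hand side is bounded below by a fixed positive multiple of $\hS[p_n]$. Thus $\lambda<1$. From $A\le(1+\nu)\hA$ we have $-R\le\nu A$. With $\lambda>\sqrt\nu$ it follows that
\[
 A_\lambda=A-\frac{1-\lambda}{\lambda}R\le(1+\sqrt\nu)A .
\]
Now~\eqref{eq:equiv} and~\eqref{eq:pos} give $1-\lambda\ge(1+\sqrt\nu)^{-1}(1+\Theta)^{-1}$, which contradicts $\lambda>r_0$.

\paragraph{Conclusion}
Lemma~\ref{lem:powers} gives $\|G^k\|\le M'r^k$ with $M'$ depending only on $\delta,\nu,\Theta,r$. By~\eqref{eq:square} and~\eqref{eq:v},
\[
 \|e^k\|_*^2=A[w^{k-1}]+(B_\f FB_\f^*)[p^k]+S[p^k]\le2\hA[w^{k-1}]+2S[p^k].
\]
Also $\hA[w^0]\le\cE(w^0,v^0)/(1-\delta)$. Together with~\eqref{eq:equiv}, these bounds prove~\eqref{eq:lin}.
\end{proof}

\subsection{Robustness in heterogeneous media}

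Let $C_P$ be the Poincar\'e constant of $H^1_D$, let $N_{\max}:=\esssup N\in(0,\infty]$, and let
\[
 \gamma:=\inf_{p\in Q\setminus\{0\}}\ \sup_{z\in V\setminus\{0\}}\frac{\ip{\dv z}{p}}{\|\nabla z\|\,\|p\|}\ge0 .
\]

\begin{theorem}[Rates independent of the permeability]\label{thm:het}
Let $V\subset W$ and $\nu_0<1$. The conclusion of Theorem~\ref{thm:rate} holds with $\delta=\delta_0$ and $\nu=\nu_0$ in the following cases.
\begin{enumerate}
\item[(a)] For~\eqref{eq:S1}, if $N_{\max}<\infty$ or $\gamma>0$, with
\[
 \Theta=\frac1{(1-\nu_0)K_{\min}}\bigg(\frac1{N_{\max}}+\frac{\gamma^2}{(1+\nu_0)dK_{\max}+\varrho_{\max}C_P^2\dt^{-2}}\bigg)^{-1}.
\]
\item[(b)] For~\eqref{eq:S2}, under Assumption~\ref{ass:U}, with
\[
 \Theta=\frac{c_U}{1-\nu_0}\max\Big\{\frac{\varrho_{\max}}{\varrho_{\min}},\ (1+\nu_0)d\,\frac{K_{\max}}{K_{\min}}\Big\}.
\]
\end{enumerate}
\end{theorem}

Neither bound involves the permeability, which may be anisotropic and have arbitrary contrast, and neither involves $\nabla\phi$. The bound in (b) is independent of $\kappa_\s$ and is unchanged when both densities are multiplied by the same factor. This settles the two regimes left open in~\cite{Source}. The proof uses the following property of $P_{m,e}$.

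\begin{lemma}\label{lem:P}
Let Assumption~\ref{ass:U} hold. Let $X$ be a symmetric operator on $V$ with
\[
 m\|z\|^2+e\|\Pi\dv z\|^2\le X[z]\le\chi\big(m\|z\|^2+e\|\eps(z)\|^2\big),
\]
and set $S_X[p]:=\sup_{z\in V\setminus\{0\}}\ip{\dv z}{p}^2/X[z]$. Then $S_X\le P_{m,e}\le c_U\chi S_X$.
\end{lemma}

\begin{proof}
The first inequality is immediate from~\eqref{eq:P}. For the second, replace $z$ in~\eqref{eq:P} by the field $y$ of Assumption~\ref{ass:U} with $t^2=e/m$. It has $\ip{\dv y}{p}=\ip{\dv z}{p}$ and $X[y]\le c_U\chi(m\|z\|^2+e\|\Pi\dv z\|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:het}]
We have $\hA=A_\s+m_\f$, and we take $\Lambda w=w$. Since $m_\f\le\delta_0(m_\s+m_\f)$, it holds that $A\ge A_\s\ge(1-\delta_0)\hA$. This is (H1). The viscous part of $A_\f$ is at most $\nu_0$ times the elastic part of $A_\s$. Hence $X[w]:=\cE(w,w)=(A_\s+A_\f)[w]\le(1+\nu_0)\hA[w]$, which is (H2).

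Next, $B_\s w+B_\f\Lambda w=\dv w$, and~\eqref{eq:Kdr} gives
\[
 \hA[w]\ge\dt^{-1}\ip{\varrho w}{w}+\dt\ip{\Kdr\dv w}{\dv w}.
\]
So (H3) follows from the Cauchy--Schwarz inequality in case (a), and from~\eqref{eq:P} in case (b).

Finally, restricting~\eqref{eq:S} to $w=v$ gives $S\ge C+S_X$, where
\[
 \hA[z]\le X[z]\le\dt^{-1}\varrho_{\max}\|z\|^2+(1+\nu_0)dK_{\max}\dt\,\|\eps(z)\|^2 .
\]
In case (a), (H4) follows from the definitions of $N_{\max}$, $C_P$ and $\gamma$. In case (b) it follows from Lemma~\ref{lem:P}.
\end{proof}

\begin{remark}[Arbitrary viscosity]
The condition $\nu_0<1$ can be dropped if the viscous term is also moved into the solid step. Take $L_\s=A_\f-K$ and omit the factor $(1-\nu_0)^{-1}$ from $L_\p$ and $\Theta$. The same proof verifies (H1)--(H4) with $\nu=0$ and $\delta=\max\{\delta_0,\nu_0/(1+\nu_0)\}$. The rate bound is still independent of the permeability, but it tends to one as $\nu_0\to\infty$.
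\end{remark}

\subsection{Robustness in all parameters}

The bounds above degenerate if the fluid is much heavier or much more viscous than the solid. The stabilization~\eqref{eq:S3} removes this dependence. To be uniform in $\lambda_\s$ as well, we use the standard locking-free form of the elastic energy,
\begin{equation}\label{eq:lockfree}
 A_\s[w]=m_\s\|w\|^2+2\mu_\s\dt\,\|\eps(w)\|^2+\lambda_\s\dt\,\|\Pi\dv w\|^2 .
\end{equation}
It coincides with the earlier definition if $\dv V\subset Q$, and in particular for the continuous problem.

\begin{theorem}[A rate independent of all parameters]\label{thm:all}
Let $V=W$, let the coefficients be constant with $k_\f=\kappa_\f I$, and let $A_\s$ be given by~\eqref{eq:lockfree}. Let Assumption~\ref{ass:U} hold and put $c_\star:=1+4dc_U$. Then the split with~\eqref{eq:S3} satisfies~\eqref{eq:lin} for every
\[
 r\in\Big(1-\frac1{12c_\star},\,1\Big),
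\]
with $M$ depending only on $d$, $c_U$ and $r$.
\end{theorem}

Thus neither $r$ nor $M$ depends on $\kappa_\f$, $\rho_\s$, $\rho_\f$, $\mu_\f$, $\mu_\s$, $\lambda_\s$, $\kappa_\s$, $\phi$ or $\dt$. In the setting of Lemma~\ref{lem:U}, they do not depend on the mesh size either. The main step is to split any solid velocity stably into a part that slips against the fluid and a part that carries the fluid along.

\begin{lemma}[Stable decomposition]\label{lem:dec}
Under the hypotheses of Theorem~\ref{thm:all}, for every $w\in V$ there is $z\in V$ with $\hA_1[w-z]+\hA_2[z]\le3c_\star A[w]$.
\end{lemma}

\begin{proof}
Set $\theta:=K/(K+m_\f)\in(0,1)$, $g:=\theta w$ and $t^2:=2\mu_\f\phi/(K+m_\f)$. For all $v\in V$,
\begin{equation}\label{eq:j}
 A_\f[v]+K[v-w]=\theta m_\f\|w\|^2+(K+m_\f)j(v),\qquad j(v):=\|v-g\|^2+t^2\|\eps(v)\|^2 .
\end{equation}
Let $v$ minimize $j$ over $V$. Then $A[w]=\cE(w,v)$. Comparison with $0$ and with $g$ shows
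\begin{equation}\label{eq:jbound}
 j(v)\le\min\{\|g\|^2,\ t^2\|\eps(g)\|^2\}.
\end{equation}

We now correct the divergence of $v$. If $\|\Pi\dv v\|\le\|\Pi\dv g\|$, put $y:=0$. Otherwise let $y$ be given by Assumption~\ref{ass:U} applied to $g-v$. Then
\[
 \|y\|^2+t^2\|\eps(y)\|^2\le c_U\big(\|g-v\|^2+4t^2\|\Pi\dv v\|^2\big)\le4dc_U\,j(v).
\]
In both cases $z:=v+y$ satisfies $\|\Pi\dv z\|\le\|\Pi\dv w\|$. By the minimality of $v$,
\[
 j(z)=j(v)+\|y\|^2+t^2\|\eps(y)\|^2\le c_\star j(v).
\]
Hence~\eqref{eq:j} gives
\begin{equation}\label{eq:fluidpart}
 A_\f[z]+K[z-w]\le c_\star\big(A_\f[v]+K[v-w]\big).
\end{equation}

By~\eqref{eq:jbound} we also have $\|z-g\|\le\sqrt{c_\star}\|w\|$ and $\|\eps(z)\|\le\sqrt{c_\star}\|\eps(w)\|$. Use $|\theta-\frac12|\le\frac12$ and the triangle inequality in each of the three seminorms in~\eqref{eq:lockfree}. This gives $A_\s[z-\frac12w]\le(\sqrt{c_\star}+\frac12)^2A_\s[w]$. Since $c_\star\ge9$,
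\[
 A_\s[w-z]+A_\s[z]=\tfrac12A_\s[w]+2A_\s[z-\tfrac12w]\le(2c_\star+2\sqrt{c_\star}+1)A_\s[w]\le3c_\star A_\s[w].
\]
Adding~\eqref{eq:fluidpart} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We verify (H1)--(H4) with $\nu=0$. From the definition of $\hA$,
\begin{equation}\label{eq:par}
 \hA[w]=\min\big\{\tfrac12\hA_1[w_1]+\tfrac12\hA_2[w_2]:\ w_1+w_2=2w\big\},
\end{equation}
and the minimum is attained at $w_i=\hA_i^{-1}\hA w$. Testing~\eqref{eq:par} with the pair $(2(w-z),2z)$ from Lemma~\ref{lem:dec} gives $\hA\le6c_\star A$. So (H1) holds with $\delta=1-1/(6c_\star)$.

Let $w_1,w_2$ be the minimizers and define $\Lambda w:=\frac12w_2$. Then $(w,\Lambda w)=\frac12(w_1,0)+\frac12(w_2,w_2)$. By convexity,
\[
 \cE(w,\Lambda w)\le\tfrac12\cE(w_1,0)+\tfrac12\cE(w_2,w_2)=\tfrac12\hA_1[w_1]+\tfrac12\hA_2[w_2]=\hA[w],
\]
which is (H2).

Since $\|\dv z\|^2\le d\|\eps(z)\|^2$, Lemma~\ref{lem:P} applies to $X=\hA_i$ with $(m,e,\chi)=(m_i,e_i,d)$. We have
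\[
 B_\s w+B_\f\Lambda w=\tfrac12(1-\phi)\dv w_1+\tfrac12\dv w_2 .
\]
So (H3) follows from $S_{\hA_i}\le P_{m_i,e_i}$, the Cauchy--Schwarz inequality and~\eqref{eq:par}.

Restricting~\eqref{eq:S} to $v=0$ and to $v=w$ gives $S\ge(1-\phi)^2S_{\hA_1}$ and $S\ge S_{\hA_2}$. By Lemma~\ref{lem:P}, (H4) holds with $\Theta=dc_U$. For these values, \eqref{eq:r0} gives $r_0\le1-1/(12c_\star)$.
\end{proof}

\begin{remark}[Variants]\label{rem:variants}
If $\dv w$ is not projected in~\eqref{eq:lockfree}, only the last estimate in Lemma~\ref{lem:dec} changes. Bounding $\|\dv\cdot\|^2$ by $d\|\eps(\cdot)\|^2$ there, the theorem holds with $c_\star$ multiplied by $1+d\lambda_\s/(2\mu_\s)$, and $M$ then also depends on this factor.

Suppose next that $\phi$ is constant and that each coefficient of $A_\s$, $A_\f$ and $K$ lies between a constant and $\chi$ times that constant. Define $L_\p$ with the lower constants. Then (H2) and (H3) hold as before, while $(1-\delta)^{-1}$ and $\Theta$ grow at most by the factor $\chi$. The rate then depends on the contrast $\chi$, but not on the size of any coefficient.
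\end{remark}

\section{Lower bounds for the iteration cost}\label{sec:lower}

We measure the cost of a split by
\[
 \cN:=\sup_{e^0\ne0}\ \frac{1}{\|e^0\|_*}\sum_{k\ge1}\|e^k\|_*\ \in[0,\infty].
\]
If~\eqref{eq:lin} holds, then $\cN\le M/(1-r)$. A family of problems on which $\cN$ is unbounded therefore admits no uniform estimate~\eqref{eq:lin}.

\subsection{Dependence on the permeability}

\begin{theorem}[Lower bounds for any stabilization]\label{thm:lower}
Let the stabilization be admissible. For all nonzero $z\in V\cap W$ with $\Pi\dv z=0$ and all nonzero $q\in Q$,
\begin{equation}\label{eq:lower}
 \cN\ge\frac{(A_\s+K+L_\s+L_\f)[z]}{(A_\s+A_\f)[z]},\qquad \cN\ge\frac{L_\p[q]}{S[q]} .
\end{equation}
In particular, if $k_\f=\kappa_\f I$ and~\eqref{eq:oldrange} holds, then
\[
 \cN\ge\frac{1}{\kappa_\f}\cdot\frac{\|\phi z\|^2}{2(A_\s+A_\f)[z]} .
\]
\end{theorem}

\begin{proof}
Let $\cN<\infty$ and set $(\bar w,\bar v,\bar p):=\sum_{k\ge1}e^k$. Sum~\eqref{eq:flow}--\eqref{eq:solid} over $k\ge1$. The stabilization terms telescope, and $(\bar w,\bar v,\bar p)$ solves~\eqref{eq:coupled} with
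\[
 g_\s=\hA w^0,\qquad g_\f=L_\f v^0,\qquad g_\p=L_\p p^0 .
\]
Take $e^0=(z,z,0)$, test both momentum equations with $z$, and add them. The drag and the pressure cancel, so
\[
 (\hA+L_\f)[z]=\ip{A_\s\bar w}{z}+\ip{A_\f\bar v}{z}\le\|(\bar w,\bar v,\bar p)\|_*\,\|e^0\|_*\le\cN(A_\s+A_\f)[z].
\]
For $e^0=(0,0,q)$ we get $S\bar p=L_\p q$, whence $L_\p[q]=\ip{S\bar p}{q}\le\cN S[q]$. The last assertion follows because~\eqref{eq:oldrange} implies $K+L_\s+L_\f\ge K/2$.
\end{proof}

No tuning within~\eqref{eq:oldrange} can therefore be robust in the permeability. On divergence-free fields, $L_\s+L_\f$ has to cancel the drag up to a bounded remainder. This agrees with the experiments in~\cite[Sec.~6.4.2]{Source}, where at small permeabilities $L_\s=-K/2$ roughly halves the iteration count of $L_\s=0$ but does not stop its growth.

\subsection{Dependence on the viscosity and the densities}

Consider the continuous problem: $V=W=H^1_D$ and $Q=L^2(\Omega)$, with zero mean if $\Gamma^N$ is empty. Let the coefficients be constant and $k_\f=\kappa_\f I$. Let $\cN_{\mathrm{opt}}$ be the infimum of $\cN$ over all admissible stabilizations in which $L_\s,L_\f,L_\p$ are real numbers. These numbers may depend on all the data.

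\begin{theorem}[Limits of $L^2$--stabilization]\label{thm:limits}
Let $\kappa_\f\to0$ with all other data fixed.
\begin{enumerate}
\item[(a)] If $\nu_0>1$, then $\cN_{\mathrm{opt}}\to\infty$.
\item[(b)] If $\kappa_\s=\infty$, then there is $c_\Omega>0$, depending only on $\Omega$, such that
\[
 \liminf_{\kappa_\f\to0}\cN_{\mathrm{opt}}\ge\frac{c_\Omega}{(2\mu_\s+\lambda_\s)\dt^2}\Big(\frac{1-\phi}{\rho_\s}+\frac{\phi}{\rho_\f}\Big)^{-1}.
\]
\end{enumerate}
\end{theorem}

Part (a) shows that the threshold $\nu_0<1$ in Theorem~\ref{thm:het}(a) cannot be raised. For $\rho_\s=\rho_\f=\varrho$, part (b) gives growth of order $\varrho/(\Kdr\dt^2)$. This is also the growth of $\Theta$ in Theorem~\ref{thm:het}(a). Robustness in both permeability and densities thus needs more than constant $L^2$--terms.

\begin{proof}
Suppose $\cN\le\cN_1<\infty$ along a sequence with $K\to\infty$, and put $T:=K+L_\s$. We show that $\nu_0\le1$, and that $\cN_1$ satisfies the bound in (b) if $\kappa_\s=\infty$.

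\paragraph{The stabilization stays bounded}
By~\eqref{eq:lower} with a fixed divergence-free $z$, the number $T+L_\f$ is bounded above. Coercivity of $A_\s+T$ bounds $T$ below, and $L_\f\ge0$. So $T$ and $L_\f$ are bounded. Fix a nonzero $q\in C_c^\infty(\Omega)$ with zero mean. In~\eqref{eq:S}, integrate by parts and keep only the inertial terms of $\cE$. This gives
\begin{equation}\label{eq:Sq}
 S[q]\le C[q]+\dt\Big(\frac{1-\phi}{\rho_\s}+\frac\phi{\rho_\f}\Big)\|\nabla q\|^2 .
\end{equation}
By~\eqref{eq:lower}, $L_\p$ is bounded too. We pass to a subsequence along which $T,L_\f,L_\p$ converge.

\paragraph{The limit of the criterion}
Since $\cN<\infty$, Theorem~\ref{thm:iff} gives $\Psi\ge0$. Writing the last term of~\eqref{eq:Psi} as a supremum, we obtain
\begin{align*}
 \Psi[(w,p)]={}&(A_\s+2T)[w]+(C+2L_\p)[p]\\
 &-\min_{v\in W}\big\{K\|v-w\|^2+(A_\f+2L_\f)[v]+2\ip{B_\s w+B_\f v}{p}\big\}.
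\end{align*}
Fix $(w,p)$. Comparison with $v=w$ shows that the minimizers are bounded in $H^1$ and converge to $w$ in $L^2$. Hence they converge weakly in $H^1$. By weak lower semicontinuity, the limiting parameters satisfy
\begin{equation}\label{eq:limit}
 (A_\s-A_\f+2T-2L_\f)[w]-2\ip{\dv w}{p}+(C+2L_\p)[p]\ge0\quad\text{for all }(w,p).
\end{equation}

\paragraph{Oscillating test functions}
Let $\chi_j(x):=\varphi(x)\sin(jx_1)$ with a nonzero $\varphi\in C_c^\infty(\Omega)$. Let $w_j$ be the multiple of $(\partial_2\chi_j,-\partial_1\chi_j)$, with third component zero if $d=3$, for which $\|\eps(w_j)\|=1$. Then $\dv w_j=0$ and $\|w_j\|\to0$. With $p=0$, \eqref{eq:limit} gives $2\mu_\s\dt-2\mu_\f\phi\ge0$. This proves (a).

Now let $C=0$ and $w_j:=\nabla\chi_j/\|\Delta\chi_j\|$. Then $\|\eps(w_j)\|=\|\dv w_j\|=1$ and $\|w_j\|\to0$. Put $E:=(2\mu_\s+\lambda_\s)\dt$ and $p_j:=E\dv w_j$. Inequality~\eqref{eq:limit} yields $E-2E+2L_\p E^2\ge0$, so $L_\p\ge1/(2E)$. Combining this with~\eqref{eq:lower} and~\eqref{eq:Sq} proves (b) with $c_\Omega=\|q\|^2/(2\|\nabla q\|^2)$.
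\end{proof}

\section{Discussion and Conclusions}\label{sec:conclusion}

Linear convergence of the diagonally stabilized split is equivalent to the coercivity of the form~\eqref{eq:Psi}, for compressible and incompressible solids alike. The slow convergence at small permeability is caused by the parameter range~\eqref{eq:oldrange}, and the choice~\eqref{eq:S1} removes it without additional work per iteration. Robustness in the densities costs one more scalar unknown in the flow step, as in~\eqref{eq:S2}. A further scalar unknown and a second elasticity solve, as in~\eqref{eq:S3}, give a rate that is uniform in all parameters.

These results are theoretical, and we report no computations. The constant in Theorem~\ref{thm:all} has not been optimized. That theorem covers homogeneous media and, by Remark~\ref{rem:variants}, bounded contrast at constant porosity. Uniformity in all parameters together with arbitrary contrast remains open. Theorem~\ref{thm:limits} does not treat the endpoint $\nu_0=1$, nor negative or spatially varying fluid stabilization. Finally, Theorems~\ref{thm:het} and~\ref{thm:all} need $V\subset W$. This fails if the fluid is held fixed on a part of the boundary where the solid is free, as in the swelling and footing tests of~\cite{Source}. The proofs of Theorems~\ref{thm:iff} and~\ref{thm:lower} do not use a common Dirichlet boundary and apply there unchanged, but we have not constructed a robust stabilization for that case.

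\begin{thebibliography}{99}
\small

\bibitem{BZDQ} N.~Barnafi, P.~Zunino, L.~Ded\`e, A.~Quarteroni. Mathematical analysis and numerical approximation of a general linearized poro-hyperelastic model. \emph{Comput. Math. Appl.} 91 (2021), 202--228.

\bibitem{BGM1} M.~Barr\'e, C.~Grandmont, P.~Moireau. Numerical analysis of an incompressible soft material poromechanics model using T-coercivity. \emph{C. R. M\'ecanique} 351(S1) (2023), 17--52.

\bibitem{BGM2} M.~Barr\'e, C.~Grandmont, P.~Moireau. A projection scheme for an incompressible soft material poromechanics model. hal-04624329 (2024).

\bibitem{BBD} F.~Bertrand, J.~W.~Both, T.~Da\u{g}l{\i}. Splitting-strategies for arbitrary-order fully mixed finite element discretizations of the Biot equations. arXiv:2603.18241 (2026).

\bibitem{Source} J.~W.~Both, N.~A.~Barnafi, F.~A.~Radu, P.~Zunino, A.~Quarteroni. Iterative splitting schemes for a soft material poromechanics model. \emph{Comput. Methods Appl. Mech. Engrg.} 388 (2022), 114183. Statements and numbering are quoted from the preprint arXiv:2011.13296 (2020).

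\bibitem{Both17} J.~W.~Both, M.~Borregales, J.~M.~Nordbotten, K.~Kumar, F.~A.~Radu. Robust fixed stress splitting for Biot's equations in heterogeneous media. \emph{Appl. Math. Lett.} 68 (2017), 101--108.

\bibitem{BPV} J.~H.~Bramble, J.~E.~Pasciak, A.~T.~Vassilev. Analysis of the inexact Uzawa algorithm for saddle point problems. \emph{SIAM J. Numer. Anal.} 34 (1997), 1072--1092.

\bibitem{BMC} B.~Burtschell, P.~Moireau, D.~Chapelle. Numerical analysis for an energy-stable total discretization of a poromechanics model with inf-sup stability. \emph{Acta Math. Appl. Sin. Engl. Ser.} 35 (2019), 28--53.

\bibitem{CC} J.~Cahouet, J.-P.~Chabard. Some fast 3D finite element solvers for the generalized Stokes problem. \emph{Internat. J. Numer. Methods Fluids} 8 (1988), 869--895.

\bibitem{CGN} P.~Causin, J.-F.~Gerbeau, F.~Nobile. Added-mass effect in the design of partitioned algorithms for fluid--structure problems. \emph{Comput. Methods Appl. Mech. Engrg.} 194 (2005), 4506--4527.

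\bibitem{CM} D.~Chapelle, P.~Moireau. General coupling of porous flows and hyperelastic formulations: from thermodynamics principles to energy balance and compatible time schemes. \emph{Eur. J. Mech. B Fluids} 46 (2014), 82--96.

\bibitem{DST} L.~Diening, J.~Storn, T.~Tscherpel. Fortin operator for the Taylor--Hood element. arXiv:2104.13953 (2021).

\bibitem{Galdi} G.~P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed. Springer, 2011.

\bibitem{HKLW} Q.~Hong, J.~Kraus, M.~Lymbery, M.~F.~Wheeler. Parameter-robust convergence analysis of fixed-stress split iterative method for multiple-permeability poroelasticity systems. \emph{Multiscale Model. Simul.} 18 (2020), 916--941.

\bibitem{JSKR} M.~Jakobsen, J.~S.~Stokke, K.~Kumar, F.~A.~Radu. Frequency domain Biot--Allard equations for isotropic and anisotropic poroelastic media: two-field formulations and iterative splitting. arXiv:2609.07388 (2026).

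\bibitem{MSW} K.-A.~Mardal, J.~Sch\"oberl, R.~Winther. A uniform inf-sup condition with applications to preconditioning. arXiv:1201.1513 (2012).

\bibitem{MW} A.~Mikeli\'c, M.~F.~Wheeler. Convergence of iterative coupling for coupled flow and geomechanics. \emph{Comput. Geosci.} 17 (2013), 455--461.

\bibitem{Notay14} Y.~Notay. A new analysis of block preconditioners for saddle point problems. \emph{SIAM J. Matrix Anal. Appl.} 35 (2014), 143--173.

\bibitem{Notay19} Y.~Notay. Convergence of some iterative methods for symmetric saddle point linear systems. \emph{SIAM J. Matrix Anal. Appl.} 40 (2019), 122--146.

\bibitem{Storvik} E.~Storvik, J.~W.~Both, K.~Kumar, J.~M.~Nordbotten, F.~A.~Radu. On the optimization of the fixed-stress splitting for Biot's equations. \emph{Internat. J. Numer. Methods Engrg.} 120 (2019), 179--194.

\bibitem{Xu} J.~Xu. Iterative methods by space decomposition and subspace correction. \emph{SIAM Rev.} 34 (1992), 581--613.

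\bibitem{Zulehner} W.~Zulehner. Analysis of iterative methods for saddle point problems: a unified approach. \emph{Math. Comp.} 71 (2002), 479--505.

\end{thebibliography}

\end{document}
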